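\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\WP}{\mathrm{WP}^{\eps}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Wave packets near conical intersections]{A short proof of the transfer formula for wave packets near conical intersections}
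\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semiclassical wave packet that passes near a conical intersection splits into two. Curely described the outgoing packets, with their phases and a momentum drift, up to a remainder of order almost $\eps^{1/14}$. We give a short proof of this description, after correcting some points of its statement, and obtain a remainder of order almost $\eps^{1/8}$ for a larger range of gaps. The proof applies one energy estimate to each of the three packets and compares them at the time when their positions coincide. It needs no adiabatic theorem, no cut-off and no expansion of the actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The equation}
We study, for small $\eps>0$, the solution $\psi^\eps:\R\times\R^d\to\C^2$ of
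\begin{equation}\label{eq:main}
i\eps\partial_t\psi^\eps=\widehat H\psi^\eps,\qquad \widehat H=-\frac{\eps^2}{2}\Delta+V(x),\qquad \psi^\eps(t_0)=\psi_0^\eps .
\end{equation}
In the Born--Oppenheimer approximation, this system describes nuclei moving on two coupled electronic levels. The potential is a real symmetric matrix,
\[
V(x)=v(x)I_2+A(w(x)),\qquad A(\xi)=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix}.
\]
Its eigenvalues $\lambda_\pm=v\pm|w|$ cross where $w=0$, and the crossing is \emph{conical} if $\dd w$ has rank $2$ there.

\begin{assumption}[Growth condition]\label{ass:V}
The potential $V$ is smooth, and each of its derivatives of order at least $2$ is bounded.
\end{assumption}

\noindent We write $\|\cdot\|$ for the $L^2$ norm and measure errors in the norms
\[
\|f\|_{\Sigma^k_\eps}=\max_{|m|+|n|\leqslant k}\|x^m(\eps\partial_x)^nf\|,\qquad k\in\N,
\]
with $\Sigma^k=\Sigma^k_1$. Equation \eqref{eq:main} has a unitary propagator and is well posed in the Schwartz space $\Sch$. The same holds for real quadratic Hamiltonians whose coefficients are continuous in time (see \cite{CR12,MR17}).

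\subsection{Wave packets and classical quantities}
The wave packet with center $z=(q,p)\in\R^{2d}$ and profile $\varphi$ is
\[
\WP_z\varphi(x)=\eps^{-d/4}e^{\frac i\eps p\cdot(x-q)}\varphi\Big(\frac{x-q}{\sqrt\eps}\Big).
\]

\begin{assumption}[Initial data]\label{ass:data}
We have $\psi_0^\eps=Y_0\WP_{z_0}\varphi$, where $\varphi\in\Sch(\R^d)$, $z_0=(q_0,p_0)$, $w(q_0)\neq0$, and $Y_0\in\R^2$ is a unit eigenvector of $V(q_0)$ for $\lambda_-(q_0)$.
\end{assumption}

\noindent Let $\lambda$ be one of the two eigenvalues. A \emph{trajectory} of this mode is a solution of
\[
\dot q=p,\qquad \dot p=-\nabla\lambda(q).
\]
We allow $w(q)$ to vanish at one time, at which $(q,p)$ is only required to be continuous. Such trajectories exist through every conical crossing point with $\dd w(q)p\neq0$, see \cite[Proposition 1]{FG03} and \cite{FGH23}. A \emph{direction} along a trajectory is a continuous real unit eigenvector $Y(t)$ of $V(q(t))$ for $\lambda(q(t))$. Since $\dot Y\perp Y$, it is parallel transported. A \emph{profile} is an $\Sch$-valued solution of
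\begin{equation}\label{eq:profile}
i\partial_tu=-\tfrac12\Delta u+\tfrac12\big(\Hess\lambda(q(t))\,y\cdot y\big)u .
\end{equation}

\subsection{Earlier results and aim of the paper}
Away from the crossing, a wave packet stays on its mode and is carried by these classical quantities \cite{Hag80}. Near the crossing, transitions occur according to the Landau--Zener law \cite{Zen32}. Hagedorn \cite{Hag94} analyzed them for Gaussian-type packets that hit a crossing, and Hagedorn and Joye \cite{HJ98,HJ99} did so for avoided crossings. Fermanian Kammerer and G\'erard \cite{FG02,FG03} described them for Wigner measures. Fermanian Kammerer, Gamble and Hari \cite{FGH23} treated arbitrary profiles on a trajectory that hits a conical crossing. Curely \cite[Theorem 1.11]{Cur25} extended their result to trajectories that miss it by $\cO(\eps^{1/2-\beta})$, with $\beta<1/42$.

The proof in \cite{Cur25} starts from the adiabatic theorem of \cite{FGH23}, which rests on superadiabatic projectors. Near the crossing it moves to an averaged trajectory. The packets are then matched at both ends of a short time interval, by means of cut-offs and of expansions of the trajectories, actions and eigenprojectors. Our aim is a proof that avoids all of this. We use no estimate from \cite{Cur25} or \cite{FGH23}. Besides the existence results recalled above, we quote only Stirling's formula and textbook identities for Weber functions.

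The statement printed in \cite{Cur25} is not literally correct, and what we prove is a corrected version with a better remainder. Subsection \ref{sec:compare} lists the changes and the reasons for them.

\subsection{The framework}
The derivative of $|w(q(t))|^2$ vanishes exactly when the trajectory lies in
\[
\Sigma=\{(q,p)\in\R^{2d}:\ w(q)\cdot\dd w(q)p=0\}.
\]
We take the time of closest approach, denoted by $t^\flat$ in \cite{Cur25}, as the origin of time. Fix $M,r_0,c_0>0$ and let $I=[t_0,t_1]$, with $t_0<0<t_1$ and $t_1-t_0\leqslant M$.

\begin{defi}\label{def:adm}
The point $z_0$ is \emph{admissible} if $|z_0|\leqslant M$ and the following conditions hold.
\begin{enumerate}
\item On $I$, the trajectory of $\lambda_-$ that leaves $z_0$ at time $t_0$ meets $\Sigma$ at $t=0$ and at no other time.
\item Its value $z^\flat=(q^\flat,p^\flat)$ at $t=0$ satisfies $|w(q^\flat)|\leqslant M\eps^{3/8}$ and $|\dd w(q^\flat)p^\flat|\geqslant r_0$.
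\end{enumerate}
\end{defi}

\begin{notation}
Let $W=\dd w(q^\flat)$ and $\xi^\perp=(-\xi_2,\xi_1)$. We write $Wp^\flat=r\vec e$ and $w(q^\flat)=\alpha\vec e^{\,\perp}$, with $r>0$, $|\vec e\,|=1$ and $\alpha\in\R$. We set
\[
\rho(t)=\sqrt{\alpha^2+r^2t^2},\qquad \mu=\frac{\alpha}{\sqrt{r\eps}},\qquad \eta=\eta(y)=\frac1{\sqrt r}\big(Wy\cdot\vec e,\ Wy\cdot\vec e^{\,\perp}\big).
\]
\end{notation}

\subsection{The outgoing wave packets and the main result}
\subsubsection{Drift and branches}
As in \cite{Cur25}, the packet created on the upper mode starts from the drifted point
\begin{equation}\label{eq:drift}
\widetilde z^\flat=\Big(q^\flat,\ p^\flat-\frac{2|\alpha|}{r}W^\top\vec e\Big).
\end{equation}
We thus have three \emph{branches} $j\in\{\inn,-,+\}$. Each is a trajectory $z_j=(q_j,p_j)$ of the mode $\lambda_j=v+\sigma_j|w|$ on an interval $I_j$, as follows.
\[
\begin{array}{c|ccc}
j&I_j&\sigma_j&z_j(0)\\ \hline
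\inn&[t_0,0)&-1&z^\flat\\
-&(0,t_1]&-1&z^\flat\\
+&(0,t_1]&+1&\widetilde z^\flat
\end{array}
\]

\begin{assumption}[Single passage]\label{ass:single}
We have $|w(q_+(t))|\geqslant c_0t$ for all $t\in I_+$.
\end{assumption}

\noindent This only excludes a return to the crossing: by \eqref{eq:line} below, it holds with $c_0=r_0/2$ up to a time that does not depend on $\eps$. The actions are
\[
S_j(t)=\int_0^t\Big(\tfrac12|p_j(s)|^2-\lambda_j(q_j(s))\Big)\dd s,\qquad S^\flat=-S_\inn(t_0).
\]
Let $Y_\inn$ be the direction with $Y_\inn(t_0)=Y_0$. Let $Y^\flat$ be a real unit vector with $A(\vec e\,)Y^\flat=Y^\flat$, and let $Y_\pm$ be directions on the outgoing branches. We fix their signs by requiring that, for small $|t|$,
\begin{equation}\label{eq:signs}
Y_\inn(t)\cdot Y^\flat>0,\qquad Y_+(t)\cdot Y^\flat>0,\qquad Y_-(t)\cdot(Y^\flat)^\perp>0 .
\end{equation}

\subsubsection{Profiles}
As $t\to0$, the profiles oscillate with the quadratic phase
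\begin{equation}\label{eq:Q}
Q(t,y)=\frac{rt}{2\rho}(\eta_1^2-\eta_2^2)+\frac\alpha\rho\,\eta_1\eta_2+\frac{\sgn t}{2}\big(1+\ln(r|t|+\rho)\big)\eta_2^2 .
\end{equation}
The \emph{trace} of a profile $u_j$ on the branch $j$ is
\[
g_j=\lim_{t\to0,\ t\in I_j}e^{i\sigma_jQ(t)}u_j(t).
\]
By Proposition \ref{prop:profile}, taking the trace is a bijection from the profiles onto $\Sch$. Let $u_\inn$ be the profile with $u_\inn(t_0)=\varphi$. The outgoing profiles $u_\pm$ are defined by the \emph{transfer formula}
\begin{equation}\label{eq:transfer}
g_+=e^{\frac i\eps S^\flat}a_+(\mu+\eta_2)\,g_\inn,\qquad g_-=e^{\frac i\eps S^\flat}e^{-i\Lambda}a_-(\mu+\eta_2)\,g_\inn ,
\end{equation}
where, with the convention $0\ln0=0$,
\begin{gather}
a_+(\omega)=e^{-\pi\omega^2/2},\qquad a_-(\omega)=-e^{i\pi/4}\sqrt\pi\,\omega\,\frac{2^{i\omega^2/2}e^{-\pi\omega^2/4}}{\Gamma(1+i\omega^2/2)},\label{eq:a}\\
\Lambda(y)=\frac{\mu^2}2-(\mu^2+2\mu\eta_2)\ln\frac{|\mu|}2+\eta_2^2\ln(2\sqrt{r\eps}).\label{eq:Lambda}
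\end{gather}

\subsubsection{Main theorem}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:V} and \ref{ass:data} hold, and let $k\in\N$ and $\kappa>0$. There are $C,\eps_0>0$, depending only on $V,\varphi,M,r_0,c_0,k$ and $\kappa$, with the following property. Suppose that
\[
0<\eps\leqslant\eps_0,\qquad \sqrt\eps\leqslant\delta\leqslant\eps^{3/8},\qquad[-\delta,\delta]\subset I,
\]
that $z_0$ is admissible, and that Assumption \ref{ass:single} holds. Then, for all $t\in[\delta,t_1]$,
\[
\Big\|\psi^\eps(t)-\sum_\pm e^{\frac i\eps S_\pm(t)}\,Y_\pm(t)\,\WP_{z_\pm(t)}u_\pm(t)\Big\|_{\Sigma_\eps^k}\leqslant C\,\frac{\eps^{1/2-\kappa}}{\delta}.
\]
For $\delta=\eps^{3/8}$, the remainder is $\cO(\eps^{1/8-\kappa})$.
\end{theorem}

\subsection{Comparison with the original statement}\label{sec:compare}
The proof in \cite{Cur25} concerns $|\alpha|\leqslant C\eps^{1/2-\beta}$ with $0<\beta<1/42$, $t_0\leqslant-\eps^{5/14}$ and $t\geqslant\eps^{5/14}$. The remainder there is $\cO(\eps^{1/14-\beta}(1+|\ln\eps|))$. Theorem \ref{thm:main} with $\delta=\eps^{3/8}$ and $\kappa=3/56$ covers this whole range, in the same norms, with remainder $\cO(\eps^{1/14})$. It needs no gap condition at infinity. The drift, the coefficient $a_+$ and the phase $\Lambda$ are those of \cite{Cur25}. The following points differ.

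\begin{enumerate}
\item \emph{Short times.} The printed statement allows every $t>0$, which is impossible. Take $d=2$, $v=0$, $w(x)=x$ and $\alpha=0$, fix $\eps$, and let $t\downarrow0$. Then $Q$ is $\frac12\eta_2^2\ln t$ plus a fixed quadratic form. Whatever their traces, the outgoing packets tend weakly to $0$ by the Riemann--Lebesgue lemma. Since $\psi^\eps(t)$ converges in $L^2$, the lower limit of the error is at least $\|\varphi\|$. A lower bound on $|t_0|$ is also needed, because $g_\inn$ tends weakly to $0$ as $t_0\uparrow0$. Remark \ref{rem:layer} describes the solution for $0\leqslant t\leqslant\delta$.

\item \emph{Long times.} The bound on the length of $I$ and the absence of a second passage are tacit in \cite{Cur25}, where the adiabatic theorem is applied along $z_+$. The latter does not follow from admissibility. In the example above, $q_+$ is back at the crossing when $t=2|p^\flat|$.

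\item \emph{Directions.} In \cite{Cur25} the outgoing directions are obtained by two successive projections, and have length $1/2$ if $\alpha\neq0$. Ours are the same vectors, normalized.

\item \emph{Traces.} In \cite{Cur25} they are taken with $\frac12\sgn(t)\,G_\alpha(t)y\cdot y$ in place of $Q$, where
\[
Q-\frac{\sgn t}2\,G_\alpha y\cdot y=\frac\alpha\rho\,\eta_1\eta_2+\frac{\sgn t}2\Big(1-\frac{r|t|}\rho\Big)\eta_2^2 .
\]
This difference vanishes if $\alpha=0$ and is small if $|t|\gg|\alpha|$. For $\alpha>0$, however, it tends to $\eta_1\eta_2\pm\eta_2^2/2$ as $t\to0^\pm$. To keep $G_\alpha$ in that case, one has to multiply the two right-hand sides of \eqref{eq:transfer} by $e^{-2i\eta_1\eta_2}$ and $e^{i\eta_2^2}$ respectively.

\item \emph{A constant phase.} In terms of the function $b$ of \cite{Cur25}, we have $a_-=e^{-i\pi/4}\,\overline b$, whereas $-\overline b$ is printed there. We compute $a_-$ in Appendix \ref{app}. As a check, first-order perturbation theory gives $a_-(\omega)\sim-i\omega\int_\R e^{-is^2}\dd s=-e^{i\pi/4}\sqrt\pi\,\omega$ as $\omega\to0$.
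\end{enumerate}
Points (3)--(5) change the packets at leading order, so Theorem \ref{thm:main} itself shows that they are necessary.

\subsection{Ideas of the proof and organization of the paper}
We follow each packet along its own trajectory all the way to $t=0$. Proposition \ref{prop:key} says that, under the exact evolution, the packet corresponds at that time to its trace multiplied by a solution of the Landau--Zener equation. At $t=0$ the three packets have the same position and zero action. The transfer formula is then an exact identity between three solutions of an ordinary differential equation. All the phases are Taylor coefficients of one function $\Theta$, an antiderivative of $|\xi|$ in $\xi_1$. We work in $L^2$ and obtain the other norms by interpolation.

Several ingredients are borrowed. Neglecting the Laplacian in a thin time layer, and removing a logarithmic phase from the profiles, come from \cite{Hag94,HJ98,FGH23}. The drift and the phase $\Lambda$ were found in \cite{Cur25}. The corrector used outside the layer consists of the first terms of the usual adiabatic expansion, in the spirit of \cite{Hag80}.

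Section \ref{sec:classical} deals with the trajectories, directions and phases, and Section \ref{sec:profiles} with the profiles. The theorem is proved in Section \ref{sec:passage}.

\begin{notation}
From now on $h=\sqrt\eps$, the hypotheses of Theorem \ref{thm:main} are in force, and $\eps_0$ is small. Constants depend only on the quantities listed in the theorem and on the order of the norm or derivative concerned. We write $a\lesssim b$ for $a\leqslant C|\ln\eps|^Cb$, and $\langle y\rangle=(1+|y|^2)^{1/2}$. The index $j$ is dropped when we work on a single branch.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classical quantities near the crossing}\label{sec:classical}

Let $R$ be a rotation matrix whose first column is fixed by $A(\vec e\,)$. Then $R^{-1}A(\xi)R=A(\xi\cdot\vec e,\xi\cdot\vec e^{\,\perp})$. Replacing $\psi^\eps$ by $R^{-1}\psi^\eps$, we may assume that $\vec e=(1,0)$. We set
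\[
\ell(t)=(rt,\alpha),\qquad\zeta(t)=\frac{\ell(t)}{\sqrt{r\eps}},\qquad\text{so that}\qquad|\ell|=\rho,\qquad \ell+hWy=\sqrt{r\eps}\,(\zeta+\eta).
\]

\subsection{The trajectories}

\begin{lemma}\label{lem:traj}
On each branch, $q$, $\dot q$ and $\ddot q$ are bounded and $|w(q(t))|\geqslant|t|/C$. There is $\tau>0$, depending only on $V$, $M$ and $r_0$, such that
\begin{equation}\label{eq:line}
|w(q(t))-\ell(t)|\leqslant C|t|\rho(t)\leqslant\tfrac12r|t|\qquad\text{for }|t|\leqslant\tau .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:traj}]
Boundedness follows from $|\nabla\lambda(x)|\leqslant C\langle x\rangle$ and Gr\"onwall's lemma. Since $p(0)=p^\flat+\cO(|\alpha|)$, Taylor's formula gives $w(q(t))=\ell(t)+\cO(|\alpha t|+t^2)$. This is \eqref{eq:line} when $\tau$ and $\eps_0$ are small. In particular $|w(q(t))|\geqslant r|t|/2$ for $|t|\leqslant\tau$.

For $|t|\geqslant\tau$, the lower bound on the upper mode is Assumption \ref{ass:single}. On the other two branches $|w(q)|$ is monotone by Definition \ref{def:adm}. It increases with $|t|$, because $r\tau/2>|\alpha|$, and so it stays above $r\tau/2$.
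\end{proof}

Let $\mathcal D(t)$ be the closed disc of center $\ell(t)$ and radius $r|t|/2$. It contains $w(q(t))$ for $|t|\leqslant\tau$. On this disc, $\xi_1$ has the sign of $t$ and $|\xi|\geqslant\rho/2$.

\subsection{The directions}
Let $\Omega_\inn=\{\xi_1<0\}$ and $\Omega_+=\Omega_-=\{\xi_1>0\}$. With $\vartheta=\frac12\arctan(\xi_2/\xi_1)$, define $E_j$ on $\Omega_j$ by
\[
E_\inn=(\cos\vartheta,\sin\vartheta),\qquad E_+=(\cos\vartheta,\sin\vartheta),\qquad E_-=(-\sin\vartheta,\cos\vartheta).
\]
These vectors are homogeneous of degree $0$ and satisfy
\[
A(\xi)E_j=\sigma_j|\xi|E_j,\qquad|\nabla^nE_j|\leqslant C|\xi|^{-n}.
\]
For $0<|t|\leqslant\tau$, the vectors $Y_j(t)$ and $E_j(w(q_j(t)))$ agree up to a constant sign. Since $|\vartheta|<\pi/4$, the conditions \eqref{eq:signs} can be met in exactly one way. Replacing $R$ by $-R$ if necessary, we get $Y^\flat=(1,0)$ and
\begin{equation}\label{eq:YE}
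Y_j(t)=E_j\big(w(q_j(t))\big)\qquad\text{for }t\in I_j,\ |t|\leqslant\tau .
\end{equation}

\subsection{The phases}
For $\xi_1\neq0$, let
\[
\Theta(\xi)=\frac{\xi_1|\xi|}2+\sgn(\xi_1)\frac{\xi_2^2}2\Big(L(\xi)-\frac12\Big),\qquad L(\xi)=\ln\frac{|\xi_1|+|\xi|}2 .
\]
From $\partial_1L=\sgn(\xi_1)/|\xi|$ and $\xi_2\partial_2L=1-|\xi_1|/|\xi|$ we obtain
\begin{equation}\label{eq:dTheta}
\partial_1\Theta=|\xi|,\qquad\partial_2\Theta=\sgn(\xi_1)\,\xi_2L,\qquad\partial_2^2\Theta=\sgn(\xi_1)(1+L)-\frac{\xi_1}{|\xi|},\qquad|\nabla^3\Theta|\leqslant\frac C{|\xi|}.
\end{equation}
We denote by $N(\xi)$ the Hessian of $\xi\mapsto|\xi|$, and we set
\[
P(t,y)=\Theta(\zeta)+\nabla\Theta(\zeta)\cdot\eta-\frac{\sgn t}2\,\eta_2^2\ln(2\sqrt{r\eps}).
\]

\begin{lemma}\label{lem:phase}
For $t\neq0$, the phases $P$ and $Q$ satisfy
\begin{gather}
\eps\,\partial_tP=\rho+h\,\frac{\ell\cdot Wy}\rho,\qquad\partial_tQ=\tfrac12N(\ell)Wy\cdot Wy,\label{eq:dPQ}\\
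|\Theta(\zeta+\eta)-P-Q|\leqslant C\,\frac{h|y|^3}{|t|}\qquad\text{if }|\eta|\leqslant\tfrac12|\zeta_1|.\label{eq:taylor}
\end{gather}
Moreover,
\begin{equation}\label{eq:P0}
P(0^\pm,y)=|\mu|\eta_1\mp\tfrac12\Lambda .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
We have $L(\zeta)=\ln(r|t|+\rho)-\ln(2\sqrt{r\eps})$. By \eqref{eq:dTheta}, the definition \eqref{eq:Q} reads
\[
Q=\tfrac12\Hess\Theta(\zeta)\,\eta\cdot\eta+\frac{\sgn t}2\,\eta_2^2\ln(2\sqrt{r\eps}).
\]
Thus $P+Q$ is the Taylor polynomial of degree $2$ of $\Theta$ at $\zeta$. Since $\zeta_1=\sqrt r\,t/h$, this gives \eqref{eq:taylor}. Differentiating in $t$ and using $\partial_1\Theta=|\xi|$ gives \eqref{eq:dPQ}. Letting $\zeta\to(0^\pm,\mu)$ gives \eqref{eq:P0}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The profiles and their traces}\label{sec:profiles}

\begin{prop}\label{prop:profile}
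On each branch, every profile $u$ has a trace $g\in\Sch$, and every $g\in\Sch$ is the trace of exactly one profile. For $n\in\N$ and $|t|\geqslant h$,
\begin{equation}\label{eq:profbounds}
\|u(t)\|_{\Sigma^n}\lesssim\|g\|_{\Sigma^n}\lesssim\|u(t)\|_{\Sigma^n},\qquad\|u(t)-e^{-i\sigma Q(t)}g\|\lesssim|t|\,\|g\|_{\Sigma^2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
The function $f=e^{i\sigma Q}u$ solves $i\partial_tf=B(t)f$, where
\[
B(t)=\tfrac12(-i\nabla-\sigma\nabla Q)^2+\Big[\tfrac12\Hess\lambda(q)\,y\cdot y-\sigma\partial_tQ\Big].
\]
By the chain rule and \eqref{eq:dPQ}, the quadratic form in brackets equals
\[
\frac\sigma2\Big(N(w(q))\,\dd w(q)y\cdot\dd w(q)y-N(\ell)Wy\cdot Wy\Big)+\cO(|y|^2).
\]
Its coefficients are bounded. For $|t|\geqslant\tau$ this follows from Lemma \ref{lem:traj}. For $|t|\leqslant\tau$, use \eqref{eq:line}, the estimate $\dd w(q)=W+\cO(|t|)$, and the bounds $|N|\leqslant C/\rho$ and $|\nabla N|\leqslant C/\rho^2$ on $\mathcal D(t)$.

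Hence $B(t)$ is a symmetric quadratic Hamiltonian with coefficients $\cO(1+\ln^2|t|)$, and this bound is integrable. The commutator of $B(t)$ with a monomial of degree at most $n$ in $(y,\nabla)$ has degree at most $n$. The energy estimate and Gr\"onwall's lemma therefore give, for all $s,t$ in the branch,
\[
\|f(t)\|_{\Sigma^n}\leqslant C\|f(s)\|_{\Sigma^n}.
\]
Integrating the equation, we deduce
\[
\|f(t)-f(s)\|_{\Sigma^n}\leqslant C\|f(s)\|_{\Sigma^{n+2}}\Big|\int_s^t(1+\ln^2|t'|)\,\dd t'\Big| .
\]
So $f$ has a limit $g\in\Sch$ at $0$, and both inequalities extend to $s=0$ and to $t=0$. In particular $g$ determines $f$. Conversely, given $g$, the same inequalities show that the solutions equal to $g$ at time $s$ converge as $s\to0$, and that their limit tends to $g$ at $0$. Finally, the coefficients of $Q(t)$ are $\cO(|\ln\eps|)$ for $|t|\geqslant h$, which gives \eqref{eq:profbounds}.
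\end{proof}

The next lemma shows that large values of $\mu$ cost no power of $\eps$.

\begin{lemma}\label{lem:traces}
For all $n\in\N$ and $j\in\{\inn,-,+\}$, we have $\|g_j\|_{\Sigma^n}\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:traces}]
For $g_\inn$, apply \eqref{eq:profbounds} at $t_0$. The claim for $g_+$ follows, because $a_+$ and its derivatives are bounded. For $g_-$, the identity $|\Gamma(1+ix)|^2=\pi x/\sinh(\pi x)$ gives
\[
a_-(\omega)=-e^{i\pi/4}\Big(\sgn(\omega)\sqrt{1-e^{-\pi\omega^2}}\Big)e^{-i\chi(\omega)},\qquad\chi(\omega)=\operatorname{Im}\log\Gamma\Big(1+\frac{i\omega^2}2\Big)-\frac{\omega^2}2\ln2 .
\]
The factor in parentheses is smooth, and it is bounded together with its derivatives. By Stirling's formula \cite[\S5.11, \S5.15]{DLMF}, the function $\Psi=\Gamma'/\Gamma$ satisfies, for real $x$ and $m\geqslant1$,
\[
\Psi(1+ix)=\log(1+ix)+\cO(\langle x\rangle^{-1}),\qquad\Psi^{(m)}(1+ix)=\cO(\langle x\rangle^{-m}).
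\]
Since $\chi'(\omega)=\omega\big(\operatorname{Re}\Psi(1+i\omega^2/2)-\ln2\big)$, we get
\[
\chi'(\omega)=2\omega\ln\frac{|\omega|}2+\cO(1),\qquad\chi^{(m)}(\omega)=\cO\big(\ln(2+|\omega|)\big)\quad(m\geqslant2).
\]
Consider the total phase $\chi(\mu+\eta_2)+\Lambda$ as a function of $\eta_2$. By \eqref{eq:Lambda}, its derivative at $0$ is $\cO(1)$, and its higher derivatives are $\lesssim\langle\eta_2\rangle$. So all its derivatives of positive order are $\lesssim\langle\eta_2\rangle^2$, and Leibniz's rule concludes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The passage through the gap}\label{sec:passage}

\subsection{The moving frame}
On each branch, define the unitary operators
\[
\mathcal R(t)=e^{\frac i\eps t\widehat H}\,e^{\frac i\eps S(t)}\,\WP_{z(t)}.
\]
They are strongly continuous up to $t=0$, where $\mathcal R(0)=\WP_{z(0)}$. The equations for $q$, $p$ and $S$ give $i\partial_t(\mathcal RU)=\mathcal R\,\mathcal LU$, with
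\[
\mathcal L=i\partial_t+\tfrac12\Delta-\mathcal V,\qquad\mathcal V(t,y)=\frac1\eps\Big(V(q+hy)-\lambda(q)-h\nabla\lambda(q)\cdot y\Big).
\]
So every $\mathcal C^1$ function $U$ of $t$ with values in $\Sch(\R^d,\C^2)$ satisfies
\begin{equation}\label{eq:energy}
\|\mathcal R(t)U(t)-\mathcal R(s)U(s)\|\leqslant\Big|\int_s^t\|\mathcal LU(t')\|\,\dd t'\Big| .
\end{equation}

\subsection{The Landau--Zener equation}

\begin{lemma}\label{lem:LZ}
There are continuous functions $X_j:\R^2\to\C^2$, $j\in\{\inn,-,+\}$, such that $i\partial_1X_j=A(\xi)X_j$, $|X_j|=1$ and
\begin{equation}\label{eq:jost}
|X_j-e^{-i\sigma_j\Theta}E_j|\leqslant C\xi_1^{-2}\qquad\text{on }\Omega_j .
\end{equation}
They are related by
\begin{equation}\label{eq:LZ}
X_\inn=a_+(\xi_2)X_++a_-(\xi_2)X_- .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:LZ}]
Let $Z=-i\sigma\,\partial_1E/(2|\xi|)$ and $\widetilde X=e^{-i\sigma\Theta}(E+Z)$. Since $\partial_1E\perp E$, we have $(A-\sigma|\xi|)Z=i\partial_1E$. Hence
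\[
(i\partial_1-A)\widetilde X=ie^{-i\sigma\Theta}\partial_1Z=\cO(|\xi_1|^{-3}),\qquad Z=\cO(\xi_1^{-2}),
\]
uniformly in $\xi_2$. The flow of the equation is unitary. So the exact solutions that agree with $\widetilde X$ on $\Omega\cap\{|\xi_1|=n\}$ converge uniformly as $n\to\infty$, and their limit has norm $1$ and satisfies \eqref{eq:jost}. Relation \eqref{eq:LZ} is the classical Landau--Zener formula at fixed $\xi_2$, which is derived in Appendix \ref{app}.
\end{proof}

\subsection{Propagation along one branch}
For $t\in I_j$, set
\[
U_j^0(t,y)=g_j(y)\,e^{i\sigma_jP(t,y)}\,X_j\big(\zeta(t)+\eta(y)\big),
\]
and extend $U_j^0$ to $t=0$ by continuity. This function solves an ordinary differential equation in which $y$ is a parameter:
\begin{equation}\label{eq:model}
i\partial_tU=\mathcal V_0U,\qquad\mathcal V_0=\frac1\eps A(\ell+hWy)-\sigma_j\partial_tP .
\end{equation}

\begin{prop}\label{prop:key}
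On each branch, for all $s,t\in\overline{I_j}$ with $|s|\leqslant\delta\leqslant|t|$,
\[
\big\|\mathcal R_j(t)\big(u_j(t)Y_j(t)\big)-\mathcal R_j(s)U_j^0(s)\big\|\lesssim h/\delta .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $t_*$ be the point of $I_j$ with $|t_*|=\delta$. By Section \ref{sec:profiles}, $\|u(t)\|_{\Sigma^n}\lesssim1$ for all $n$ and all $|t|\geqslant h$.

\medskip
\noindent\textbf{Step one: from $t$ to $t_*$.}
Near $q(t)$, extend $Y(t)$ to a smooth real unit eigenvector $\mathcal Y(x)$ of $V(x)$. Define the following polynomials in $y$:
\begin{gather*}
K_n=\frac1{n!}(y\cdot\nabla_x)^n(V-\lambda)(q)\qquad(n=0,1,2),\\
F_1=(y\cdot\nabla_x)\mathcal Y(q),\qquad F_2=\frac12(y\cdot\nabla_x)^2\mathcal Y(q)-\frac{i\sigma\dot Y}{2|w(q)|},\qquad F=Y+hF_1+h^2F_2 .
\end{gather*}
The matrix $K_0$ acts on $\dot Y$ as multiplication by $-2\sigma|w(q)|$. Expanding the identity $(V-\lambda)\mathcal Y=0$ at $q$ therefore gives
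\begin{equation}\label{eq:cancel}
K_0Y=0,\qquad K_0F_1+K_1Y=0,\qquad K_0F_2+K_1F_1+K_2Y=i\dot Y .
\end{equation}
Taylor's formula, applied to $V$ alone, gives for all $y\in\R^d$
\[
\mathcal V=\tfrac12\Hess\lambda(q)\,y\cdot y+h^{-2}K_0+h^{-1}K_1+K_2+\cO(h|y|^3).
\]
Using \eqref{eq:profile} and \eqref{eq:cancel}, we find
\begin{multline*}
\mathcal L(uF)=hu\,(i\partial_tF_1-K_1F_2-K_2F_1)+h^2u\,(i\partial_tF_2-K_2F_2)\\
+\nabla u\cdot\nabla F+\tfrac12u\,\Delta F+\cO(h|y|^3)\,uF .
\end{multline*}
The functions $\lambda-v$ and $\mathcal Y$ are homogeneous in $w$, of degrees $1$ and $0$. By Lemma \ref{lem:traj}, for $n=1,2$, the coefficients of $K_n$, $F_n$ and $\partial_tF_n$ are thus $\cO(|t|^{1-n})$, $\cO(|t|^{-n})$ and $\cO(|t|^{-1-n})$ respectively. For $h\leqslant|t|\leqslant M$, it follows that
\[
\|\mathcal L(uF)\|\leqslant C\frac h{t^2}\|u\|_{\Sigma^5}\lesssim\frac h{t^2},\qquad\|u(F-Y)\|\lesssim\frac h{|t|}.
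\]
By \eqref{eq:energy},
\begin{equation}\label{eq:step1}
\|\mathcal R(t)(uY)(t)-\mathcal R(t_*)(uY)(t_*)\|\lesssim h/\delta .
\end{equation}

\medskip
\noindent\textbf{Step two: from $t_*$ to $s$.}
Let $U$ solve \eqref{eq:model} between $t_*$ and $0$, with $U(t_*)=(uY)(t_*)$. The matrix $\mathcal V_0$ is Hermitian and affine in $y$, with $|\nabla_y\mathcal V_0|\leqslant C/h$. By Duhamel's formula, the $y$-derivatives of order $n$ of its unitary propagator are $\cO((\delta/h)^n)$ on this interval. Hence
\[
\|\langle y\rangle^2U\|\lesssim1,\qquad\|\Delta U\|\lesssim(\delta/h)^2\leqslant\eps^{-1/4}.
\]
By \eqref{eq:line} and the boundedness of $\dot q$,
\[
w(q)=\ell+\cO(|t|\rho),\qquad\frac{w(q)}{|w(q)|}=\frac\ell\rho+\cO(|t|),\qquad\dd w(q)=W+\cO(|t|).
\]
Here $\rho\leqslant C\eps^{3/8}$. Expanding $V(q+hy)$ to first order and using \eqref{eq:dPQ}, we obtain for all $y$
\[
|\mathcal V-\mathcal V_0|\leqslant\frac C\eps\big(|t|\rho+h|t||y|+h^2|y|^2\big)\leqslant C\eps^{-1/4}\langle y\rangle^2 .
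\]
So $\|\mathcal LU\|\lesssim\eps^{-1/4}$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:step2}
\|\mathcal R(t_*)(uY)(t_*)-\mathcal R(s)U(s)\|\lesssim\delta\eps^{-1/4}\leqslant h/\delta .
\end{equation}

\medskip
\noindent\textbf{Step three: comparison of $U$ and $U^0$.}
Both functions solve \eqref{eq:model}, so $\|U-U^0\|$ is constant in time. We evaluate it at $t_*$, where $|\zeta_1|=\sqrt r\,\delta/h$. We claim that, at this time and for all $y$,
\begin{equation}\label{eq:claim}
\big|e^{i\sigma P}X(\zeta+\eta)-e^{-i\sigma Q}Y\big|\leqslant C\langle y\rangle^3h/\delta .
\end{equation}
The left-hand side is at most $2$, which settles the case $|\eta|>|\zeta_1|/2$. Otherwise, $\ell+hWy$ and $w(q)$ both lie in $\mathcal D(t_*)$. By \eqref{eq:YE} and \eqref{eq:line},
\[
|E(\zeta+\eta)-Y|=|E(\ell+hWy)-E(w(q))|\leqslant\frac C\rho\big(h|y|+\delta\rho\big)\leqslant C\langle y\rangle h/\delta,
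\]
where we used $\delta\leqslant h/\delta$. Together with \eqref{eq:jost} and \eqref{eq:taylor}, this proves \eqref{eq:claim}. Multiplying by $g$ and using \eqref{eq:profbounds}, we get
\begin{equation}\label{eq:step3}
\|U(s)-U^0(s)\|=\|(uY)(t_*)-U^0(t_*)\|\lesssim\delta+h/\delta\leqslant2h/\delta .
\end{equation}
The proposition follows by adding \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}.
\end{proof}

\subsection{Matching at the time of closest approach}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:drift}, we have $\WP_{\widetilde z^\flat}U=\WP_{z^\flat}(e^{-2i|\mu|\eta_1}U)$. By \eqref{eq:P0},
\[
-P(0^-)\;=\;P(0^+)-2|\mu|\eta_1\;=\;-P(0^+)-\Lambda .
\]
Evaluate \eqref{eq:LZ} at $\xi=(\eta_1,\mu+\eta_2)$, multiply by $e^{iS^\flat/\eps}e^{-iP(0^-)}g_\inn$, and apply $\WP_{z^\flat}$. In view of \eqref{eq:transfer}, the result is the exact identity
\begin{equation}\label{eq:match}
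e^{\frac i\eps S^\flat}\,\mathcal R_\inn(0)U^0_\inn(0)=\mathcal R_+(0)U_+^0(0)+\mathcal R_-(0)U_-^0(0).
\end{equation}
On the other hand, for every $t$,
\[
e^{\frac i\eps t\widehat H}\psi^\eps(t)=e^{\frac i\eps t_0\widehat H}\psi_0^\eps=e^{\frac i\eps S^\flat}\,\mathcal R_\inn(t_0)\big(u_\inn(t_0)Y_\inn(t_0)\big).
\]
Let $t\in[\delta,t_1]$, and let $\mathcal E$ be the difference to be estimated in the theorem. We apply Proposition \ref{prop:key} with $s=0$ to the three terms of \eqref{eq:match}, at time $t_0$ for the first and at time $t$ for the others. This gives
\[
\|\mathcal E\|=\Big\|e^{\frac i\eps t\widehat H}\psi^\eps(t)-\sum_\pm\mathcal R_\pm(t)\big(u_\pm(t)Y_\pm(t)\big)\Big\|\lesssim h/\delta .
\]

It remains to pass to $\Sigma_\eps^k$. For bounded $z$ we have $\|\WP_zU\|_{\Sigma_\eps^n}\leqslant C\|U\|_{\Sigma^n}$. So the outgoing packets are $\lesssim1$ in every $\Sigma^n_\eps$, and $\psi_0^\eps$ is bounded there. If $\mathcal M$ is a monomial of degree at most $n$ in $(x,\eps\nabla)$, Assumption \ref{ass:V} and Leibniz's rule give
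\[
\|[\widehat H,\mathcal M]f\|\leqslant C\eps\|f\|_{\Sigma^n_\eps}.
\]
By Gr\"onwall's lemma, $\psi^\eps(t)$ is bounded in $\Sigma_\eps^n$ on $I$. Hence $\|\mathcal E\|_{\Sigma^n_\eps}\lesssim1$ for all $n$. Finally, the identity $\|\mathcal Mf\|^2=\langle\mathcal M^*\mathcal Mf,f\rangle$ gives $\|f\|_{\Sigma^n_\eps}^2\leqslant C\|f\|\,\|f\|_{\Sigma_\eps^{2n}}$. Iterating this inequality $m$ times, we obtain
\[
\|\mathcal E\|_{\Sigma^k_\eps}\leqslant C\|\mathcal E\|^{1-2^{-m}}\|\mathcal E\|_{\Sigma_\eps^{2^mk}}^{2^{-m}}\lesssim\eps^{-2^{-m}}h/\delta .
\]
We conclude by choosing $m$ with $2^{-m}<\kappa$.
\end{proof}

\begin{remark}\label{rem:layer}
The same argument describes the solution while the transition takes place. Proposition \ref{prop:key}, used once with $s=0$ and once with a general $s$, gives
\[
\Big\|\psi^\eps(s)-\sum_\pm e^{\frac i\eps S_\pm(s)}\,\WP_{z_\pm(s)}U_\pm^0(s)\Big\|\lesssim h/\delta\qquad\text{for }0\leqslant s\leqslant\delta .
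\]
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The Landau--Zener coefficients}\label{app}

We repeat Zener's computation \cite{Zen32}, keeping track of the phase of $a_-$. The Weber functions satisfy \cite[9.246--9.248]{GR}
\begin{gather}
D_\nu'(z)+\tfrac z2D_\nu(z)=\nu D_{\nu-1}(z),\qquad D_{\nu-1}'(z)-\tfrac z2D_{\nu-1}(z)=-D_\nu(z),\label{eq:W1}\\
D_\nu(z)=z^\nu e^{-z^2/4}(1+o(1))\qquad\text{as }|z|\to\infty,\ |\arg z|\leqslant\pi/4,\label{eq:W2}\\
D_\nu(z)=e^{-i\pi\nu}D_\nu(-z)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,e^{-i\pi(\nu+1)/2}D_{-\nu-1}(iz).\label{eq:W3}
\end{gather}
Write $\xi=(s,\omega)$ with $\omega$ fixed, and let $\theta=\frac12(s^2+\omega^2\ln|s|)$. Then $\Theta=\sgn(s)\theta+o(1)$ as $|s|\to\infty$. By \eqref{eq:jost}, up to terms $o(1)$,
\[
X_\inn=(e^{-i\theta},0)\quad\text{at }-\infty,\qquad X_+=(e^{-i\theta},0)\quad\text{and}\quad X_-=(0,e^{i\theta})\quad\text{at }+\infty .
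\]
Since the flow is unitary, a solution is determined by such an asymptotic formula at either end.

Let $\nu=-i\omega^2/2$ and $\gamma=-\sqrt2\,e^{i\pi/4}$, so that $\gamma^2=2i$. By \eqref{eq:W1}, the function
\[
X(s)=2^{-\nu/2}e^{-i\pi\nu/4}\Big(D_\nu(\gamma s),\ \frac{\gamma\omega}2D_{\nu-1}(\gamma s)\Big)
\]
solves $iX'=A(s,\omega)X$. For $s<0$ we have $\arg(\gamma s)=\pi/4$, and \eqref{eq:W2} shows that $X=X_\inn$. For $s>0$ we have $\arg(-\gamma s)=\pi/4$ and $\arg(i\gamma s)=-\pi/4$. Applying \eqref{eq:W3} and then \eqref{eq:W2} to both components, we find, as $s\to+\infty$,
\[
X(s)=\Big(e^{-i\pi\nu}e^{-i\theta},\ \frac{\gamma\omega}2\,\frac{\sqrt{2\pi}\,2^{-\nu}e^{-i\pi\nu/2}}{\Gamma(1-\nu)}\,e^{i\theta}\Big)+o(1).
\]
The two coefficients are $a_+(\omega)$ and $a_-(\omega)$, as defined in \eqref{eq:a}. This proves \eqref{eq:LZ}.

\end{document}
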